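\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sy}{sys}

\title{Half a homology basis of optimal length\\ for hyperelliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every hyperelliptic hyperbolic surface of genus $g\geq 2$ has $g$ simple closed geodesics which extend to an integral homology basis and whose squared lengths add up to less than $16\pi(g-1)$. Hence, for any $\lambda\in(0,1)$, there are $\lceil \lambda g\rceil$ homologically independent loops of length at most $4\sqrt{\pi/(1-\lambda)}$. Buser, Makover and Muetzel had obtained a constant bound for $\lceil \lambda\cdot\frac23 g\rceil$ loops. The number $g$ cannot be increased, and our bound for the $k$-th loop is optimal up to a factor $4\sqrt{\pi}$ for all $g$ and $k$. We also find a full basis of logarithmic length when the homology systole is bounded below, and $g$ independent period lattice vectors whose squared norms add up to less than $4g$.
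\end{abstract}

\tableofcontents

\section{Introduction}

The \textit{homology systole} $\sy_h(S)$ of a closed hyperbolic surface $S$ of genus $g\geq2$ is the least length of a non-separating simple closed geodesic. More generally, one may ask how short $k$ loops can be if their classes are linearly independent in $H_1(S,\Z)$, or if they form a \textit{partial basis}, that is, a family that can be completed to a basis of $H_1(S,\Z)$. Since the work of Buser and Sarnak \cite{bs}, such estimates have been used to distinguish Jacobians from other principally polarized Abelian varieties. Gromov \cite[1.2.D$'$]{gr} found $g$ independent loops of length $O(\sqrt g)$. For any $\lambda<1$, Balacheff, Parlier and Sabourau \cite{bps} found $\lfloor\lambda g\rfloor$ independent loops of length at most $C_\lambda\log(g+1)$. On general surfaces the logarithm is needed already for the first loop \cite{bs}.

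On hyperelliptic surfaces it is not needed. Their systole and homology systole are less than $5.11$ in every genus \cite{ba,mu}, and a constant bound for a whole family of loops follows from the main result of \cite{bmm}:

\begin{thm}[Buser--Makover--Muetzel]\label{thm:bmm}
Every hyperelliptic hyperbolic surface of genus $g\geq2$ has a partial basis of $\lceil\frac{2g+2}{3}\rceil$ geodesic loops $\alpha_k$ with
\[
\ell(\alpha_k)\leq 4\log\left(\frac{12(g-1)}{2g+5-3k}+2\right).
\]
\end{thm}

The aim of this article is to find the correct number of loops and the correct order of their lengths.

\begin{thm}\label{thm:main}
Every hyperelliptic hyperbolic surface of genus $g\geq 2$ has a partial basis of $g$ simple closed geodesics $\alpha_1,\dots,\alpha_g$, numbered by increasing length, with
\[
\ell(\alpha_1)^2+\dots+\ell(\alpha_{g-1})^2+2\,\ell(\alpha_g)^2\leq 16\pi(g-1).
\]
In particular,
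\begin{equation}\label{eq:main}
\ell(\alpha_k)\leq 4\sqrt{\frac{\pi(g-1)}{g+2-k}}\quad\text{for all } k=1,\dots,g.
\end{equation}
\end{thm}

The bound \eqref{eq:main} is smaller than that of Theorem \ref{thm:bmm} for every $g$ and $k$ to which the latter applies (see Section \ref{sec:select}). For a fixed proportion of the loops it gives:

\begin{cor}\label{cor:main}
For any $\lambda\in(0,1)$, every hyperelliptic hyperbolic surface of genus $g\geq2$ has a partial basis of $\lceil\lambda g\rceil$ simple closed geodesics of length at most $4\sqrt{\pi/(1-\lambda)}$.
\end{cor}

In Theorem \ref{thm:main} only a constant factor remains open. In particular, the logarithmic form of Theorem \ref{thm:bmm} does not persist up to $k=g$.

\begin{thm}\label{thm:sharp}
Let $g\geq2$.
\begin{enumerate}
\item[1)] For each $k=1,\dots,g$ there is a hyperelliptic hyperbolic surface of genus $g$ on which any $k$ homologically independent loops include one of length greater than $\sqrt{\frac{g-1}{g+1-k}}$.
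\item[2)] For each $L>0$ there is a hyperelliptic hyperbolic surface of genus $g$ on which any $g+1$ homologically independent loops include one of length greater than $L$.
\end{enumerate}
\end{thm}

Beyond $g$ loops, the bounds must therefore depend on the surface. With $s=\min\{\sy_h(S),1\}$, it is shown in \cite{bps} that any hyperbolic surface has a homology basis whose $k$-th loop has length at most $\frac{2^{16}}{s}\frac{\log(2g-k+2)}{2g-k+1}\,g$. For the last loop this is linear in $g$. In the hyperelliptic case we obtain a logarithmic bound.

\begin{thm}\label{thm:full}
Let $S$ be a hyperelliptic hyperbolic surface of genus $g\geq2$ and let $s=\min\{\sy_h(S),1\}$. Then $H_1(S,\Z)$ has a basis of simple closed geodesics $\alpha_1,\dots,\alpha_{2g}$ with
\[
\ell(\alpha_k)\leq\frac{56}{s}\log\left(\frac{2(g-1)}{2g+2-k}+3\right)\leq\frac{56}{s}\log(g+2).
\]
\end{thm}

Our proof of Theorem \ref{thm:main} makes no use of curvature. It applies to all metrics in the conformal class of $S$, with $4\area(S)$ on the right-hand side (Theorem \ref{thm:riem}). A suitable choice of metric then yields a statement about the Jacobian $J(S)$.

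\begin{thm}\label{thm:jac}
Let $S$ be a hyperelliptic Riemann surface of genus $g\geq2$. The lattice of $J(S)$ contains $g$ vectors $v_1,\dots,v_g$ which extend to a lattice basis and satisfy
\[
\sum_{k=1}^g\|v_k\|^2<4g\qquad\text{and}\qquad \|v_k\|^2\leq\frac{4g}{g+2-k}\quad\text{for all }k=1,\dots,g.
\]
In particular, $\|v_k\|^2\leq\frac{4}{1-\lambda}$ for $\lambda\in(0,1)$ and $k\leq\lceil\lambda g\rceil$.
\end{thm}

The corresponding result in \cite{bmm} covers $\lceil\lambda\cdot\frac23g\rceil$ vectors, with a bound that exceeds $130$ for every $\lambda$. For the first loop and the first vector alone, the genus-independent constants of \cite{ba,mu,la} remain better than ours. For conformal metrics on hyperelliptic surfaces, Katz and Sabourau \cite{ks} proved that the squared length of a shortest non-contractible loop is at most $4\area(S)/(g+1)$. Theorem \ref{thm:riem} contains this inequality, with the same constant. For hyperelliptic translation surfaces, an analogue of Theorem \ref{thm:bmm}, again with the proportion $\frac23$, is given in \cite{bmm2}. Bounds of the same shape as \eqref{eq:main} were recently obtained in \cite{bdmm} for translation surfaces with at most two cone points, by an argument based on the flat geometry at those points.

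As in \cite{mu,bmm}, we work on the quotient sphere of the hyperelliptic involution and let neighbourhoods of the Weierstrass points grow. The new ingredient is that certain short closed curves also serve as centres of growth, each with a delay. They are chosen so that, at time $t$, every curve on the frontier which encloses an odd number of Weierstrass points has length at least about $2t$. We then join all centres by a minimal spanning tree and lift its edges to loops on $S$. If few independent loops have appeared at time $t$, then the grown region has many components with an odd number of Weierstrass points, and these use up area. This way of charging odd components is reminiscent of the moat-growing method for matchings \cite{gw}. The last two sections contain the examples and the application to the Jacobian.

\section{Seeds on the quotient sphere}\label{sec:seeds}

Let $S$ be a hyperelliptic Riemann surface of genus $g\geq2$ with hyperelliptic involution $\phi$. Unless stated otherwise, $S$ carries an arbitrary smooth $\phi$-invariant Riemannian metric. Let $\Pi:S\to\Sigma=S/\phi$ be the projection and $d$ the distance on the sphere $\Sigma$. We denote by $W\subset\Sigma$ the set of the $2g+2$ branch points, which we call Weierstrass points. The metric of $\Sigma$ is smooth outside $W$, and $\area(\Sigma)=\frac12\area(S)$. For $X\subset\Sigma$ we write $X^*=\Pi^{-1}(X)$.

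A smooth Jordan curve $a\subset\Sigma\smallsetminus W$ is called \textit{odd} if each of its sides contains an odd number of points of $W$, and \textit{even} otherwise. An even curve lifts to two closed curves. If $a$ is odd, then $a^*$ is a single simple closed curve of length $2\ell(a)$. It bounds the preimage of either side of $a$ and is therefore null-homologous.

Fix $\eps>0$. We construct a family $\cA$ of subsets of $\Sigma$, called \textit{seeds}. Each seed $a$ is a Weierstrass point or an odd curve and has a \textit{weight} $w(a)\geq0$. At every moment of the construction we set
\[
F(x)=\min_{a\in\cA}\big(w(a)+d(x,a)\big),\qquad x\in\Sigma.
\]

\noindent\textbf{Step 0:} The seeds are the points of $W$, each with weight $0$.

\medskip
\noindent\textbf{Step $\boldsymbol m$} ($m\geq1$)\textbf{:} If the set $\{F\geq(m+1)\eps\}$ contains an odd curve of length at most $2m\eps$, we add one such curve to $\cA$, give it the weight $m\eps$, and update $F$. We repeat this for as long as possible and then pass to Step $m+1$.

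\medskip
\noindent\textbf{Termination:} If $b$ is added in Step $m$ and $a$ is an earlier seed, then $w(a)\leq m\eps=w(b)$ and
\begin{equation}\label{eq:apart}
d(a,b)\geq(m+1)\eps-w(a)=w(b)-w(a)+\eps\geq\eps.
\end{equation}
As $\Sigma$ is compact, only finitely many curves are added altogether.

\medskip
From now on $\cA$ and $F$ denote the final family and the final function.

\begin{lem}\label{lem:seeds}
The following hold.
\begin{enumerate}
\item[1)] $\ell(a)\leq2w(a)$ for every seed $a$, where points have length $0$.
\item[2)] $d(a,b)>|w(a)-w(b)|$ for any two distinct seeds $a,b$.
\item[3)] For every $t$, each odd curve in $\{F\geq t\}$ has length at least $2t-4\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1) holds by construction. Part 2) is clear for two points and follows from \eqref{eq:apart} otherwise. In 3) we may assume $t\geq2\eps$, so that $(m+1)\eps\leq t<(m+2)\eps$ for some $m\geq1$. At the end of Step $m$, all odd curves in $\{F\geq(m+1)\eps\}$ are longer than $2m\eps>2t-4\eps$. Later steps only decrease $F$, and hence only shrink this set.
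\end{proof}

To have smooth level curves we approximate $F$. The function $F\circ\Pi$ is $1$-Lipschitz. Hence there is a smooth function on $S$ which differs from it by at most $\eps$ and whose gradient has norm at most $1+\eps$ \cite{grw}. Averaging it with respect to $\phi$, we obtain a continuous function $f$ on $\Sigma$, smooth outside $W$, with
\[
|f-F|\leq\eps,\qquad |\nabla f|\leq1+\eps.
\]
We call $t$ \textit{regular} if $t>\eps$ and $t$ is a regular value of $f$ on $\Sigma\smallsetminus W$. Almost every $t>\eps$ is regular. For such $t$ the set
\[
K_t=\{f\leq t\}
\]
is a compact subsurface with smooth boundary $\{f=t\}$, and it contains $W$ in its interior. Let $L(t)$ be the length of this boundary. By the coarea formula,
\begin{equation}\label{eq:coarea}
\int_t^\infty L(u)\,du\leq(1+\eps)\area(\{f\geq t\})\qquad(t>\eps).
\end{equation}
Let $c(t)$ be the number of components of $K_t$ that meet $W$, and $o(t)$ the number of those that contain an odd number of points of $W$.

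\begin{lem}\label{lem:level}
If $t$ is regular, then every odd boundary curve of $K_t$ has length at least $2(t-3\eps)$, and $L(t)\geq 2(t-3\eps)\,o(t)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:seeds}, since $F\geq t-\eps$ on $\partial K_t$. Let $K$ be a component with an odd number of Weierstrass points. Its complement is a disjoint union of disks, which together also contain an odd number of Weierstrass points. Hence one of these disks has an odd boundary curve. Different components have different boundary curves, and the second claim follows.
\end{proof}

\section{Homology of a spanning tree}\label{sec:hom}

We now join the seeds by arcs and lift these to loops in $S$. The arcs will not cross each other or the seeds. This will allow us to compute modulo $2$ and still obtain an integral partial basis.

\subsection{The tree in $\Sigma$}

In the complete graph with vertex set $\cA$ we give the edge $\{a,b\}$ the \textit{cost}
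\[
\tau(a,b)=w(a)+d(a,b)+w(b).
\]
Let $\cT$ be a spanning tree of least total cost. It has the following standard property.
\begin{itemize}
\item[($*$)] If two seeds are joined in the complete graph by a path whose edges all have cost at most $u$, then the edges of the path joining them in $\cT$ also have cost at most $u$.
\end{itemize}
Indeed, a more expensive edge of the second path could be exchanged for an edge of the first. For each edge $e=\{a,b\}$ of $\cT$ we choose an arc $\delta_e$ of length $d(a,b)$ from $a$ to $b$ in $\Sigma$.

\begin{lem}\label{lem:planar}
The interiors of the arcs $\delta_e$ are disjoint from all seeds and from each other.
\end{lem}

\begin{proof}
Let $e=\{a,b\}$. Being shortest, $\delta_e$ meets $a$ and $b$ only at its endpoints. Suppose that it meets a third seed $a'$ at a point $x$. By Lemma \ref{lem:seeds} we have $w(a')<w(b)+d(x,b)$, so that
\[
\tau(a,a')\leq w(a)+d(a,x)+w(a')<\tau(a,b).
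\]
In the same way $\tau(a',b)<\tau(a,b)$. This contradicts ($*$). In particular, the interior of $\delta_e$ avoids $W$ and is a smooth geodesic.

Now suppose that $\delta_e$ and $\delta_{e'}$, with $e\neq e'$, have a common interior point $x$. If they were tangent at $x$, both would be obtained by extending the same geodesic in both directions until it first meets a seed, and we would have $e=e'$. So they are transverse. Deleting $e$ and $e'$ splits $\cT$ into three components. Write $e=\{a,b\}$ and $e'=\{a',b'\}$, where $b$ and $b'$ lie in the same component (possibly $b=b'$). Replacing $e,e'$ by $\{a,b'\},\{a',b\}$ gives a spanning tree. Switching arcs at $x$ gives paths from $a$ to $b'$ and from $a'$ to $b$. They have corners at $x$ and can be shortened. Hence
\[
d(a,b')+d(a',b)<d(a,b)+d(a',b'),
\]
and the new tree is cheaper than $\cT$, a contradiction.
\end{proof}

\subsection{The loops in $S$}

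Let $e=\{a,b\}$ be an edge of $\cT$. The arc $\delta_e$ has two lifts, each running from $a^*$ to $b^*$. If $a$ is a point, they meet at $a^*$. If $a$ is a curve, their initial points divide $a^*$ into two halves of length $\ell(a)$, and we join the lifts by one of these halves. We do the same at $b$. The result is a simple closed curve $\gamma_e$ in $S$, which we orient arbitrarily. By Lemma \ref{lem:seeds},
\begin{equation}\label{eq:gamma}
\ell(\gamma_e)=2d(a,b)+\ell(a)+\ell(b)\leq2\tau(e).
\end{equation}
Write $\Z_2=\Z/2\Z$. Let $r(t)$ be the dimension of the subspace of $H_1(S,\Z_2)$ spanned by the $\gamma_e$ with $\tau(e)\leq2(t+\eps)$.

\begin{lem}\label{lem:rank}
Let $t$ be regular. Then $c(t)\geq2g+1-r(t)$. If $r(t)<g$, then also $o(t)\geq2(g+1-r(t))$.
\end{lem}

\begin{proof}
The group $H_1(\Sigma\smallsetminus W,\Z_2)$ is generated by the classes $[p]$ of small circles around the points $p\in W$, with the single relation $\sum_p[p]=0$. We identify it with $\Z_2^W/\langle\mathbf 1\rangle$, where $\mathbf 1=(1,\dots,1)$. A small circle around a point of $W^*$ is mapped by $\Pi$ to a circle traversed twice. Therefore $\Pi$ induces a linear map
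\[
h:H_1(S,\Z_2)\to H_1(\Sigma\smallsetminus W,\Z_2).
\]
For an edge $e=\{a,b\}$ of $\cT$ we have $h([\gamma_e])=[a]+[b]$. Indeed, the two lifts of $\delta_e$ cancel, and if $a$ is a curve, then half of $a^*$ projects onto $a$. If $a$ is a point, we push $\gamma_e$ off $a^*$ along a small half circle, which projects to a full circle around $a$.

The set $K_t$ is covered by the finitely many closed sets
\[
B_a=\{x\in\Sigma: w(a)+d(x,a)\leq t+\eps\},\qquad a\in\cA,
\]
and $B_a\cap B_b\neq\emptyset$ implies $\tau(a,b)\leq2(t+\eps)$. So if $p,q\in W$ lie in the same component of $K_t$, they are joined by a path of edges of cost at most $2(t+\eps)$. By ($*$) we may take this path in $\cT$. The sum of the classes $h([\gamma_e])$ along it is $[p]+[q]$.

Let $U\subset\Z_2^W$ be spanned by the vectors $p+q$ for all such pairs. Then $\dim U=2g+2-c(t)$, and $\mathbf 1\in U$ if and only if $o(t)=0$. As $r(t)$ is at least the dimension of the image of $U$ in $\Z_2^W/\langle\mathbf 1\rangle$, we get
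\[
r(t)\geq\begin{cases}2g+1-c(t)&\text{if }o(t)=0,\\ 2g+2-c(t)&\text{if }o(t)>0.\end{cases}
\]
This proves the first claim. Counting Weierstrass points gives $o(t)+2(c(t)-o(t))\leq2g+2$, that is, $c(t)\leq g+1+o(t)/2$. Hence $r(t)\geq g$ if $o(t)=0$, and $r(t)\geq g+1-o(t)/2$ otherwise. This proves the second claim.
\end{proof}

To pass to integer coefficients we reduce, as in \cite[Section 3]{bmm}, to a system of curves with connected complement.

\begin{lem}\label{lem:integral}
Let $\cE$ be a set of edges of $\cT$ such that the curves $\gamma_e$, $e\in\cE$, are linearly independent in $H_1(S,\Z_2)$. Then they form a partial basis of $H_1(S,\Z)$.
\end{lem}

\begin{proof}
It suffices to find, for each $e\in\cE$, a homomorphism $\psi_e:H_1(S,\Z)\to\Z$ with value $1$ on $\gamma_e$ and value $0$ on the other curves of the family. These homomorphisms then give a left inverse of the natural map $\Z^{\cE}\to H_1(S,\Z)$, so that this map is injective and its image is a direct summand.

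Remove from $\Sigma$ all seeds that are curves. By Lemma \ref{lem:planar}, the interior of each arc $\delta_e$ lies in a single component of what remains. Fix a component $P$, and let $\cE_P\subset\cE$ consist of the edges whose arcs have their interior in $P$. The components of $\Sigma\smallsetminus P$, if any, are closed disks bounded by odd curves. We collapse each of them to a point, and we collapse the preimage of each to a point. This gives a sphere $\widehat\Sigma$, a closed connected oriented surface $\widehat S$ which is a branched double cover of $\widehat\Sigma$, and a quotient map $\pi_P:S\to\widehat S$.

For $e\in\cE\smallsetminus\cE_P$ the map $\pi_P$ collapses $\gamma_e$ to a point. By Lemma \ref{lem:planar}, the arcs $\delta_e$ with $e\in\cE_P$ become the edges of an embedded forest in $\widehat\Sigma$ whose vertices are branch points. The curves $\widehat\gamma_e=\pi_P(\gamma_e)$ are the full preimages of these edges.

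The curves $\widehat\gamma_e$, $e\in\cE_P$, are independent in $H_1(\widehat S,\Z_2)$. To see this, note that the corresponding $\gamma_e$ lie in the compact subsurface $(\overline P)^*$. The kernel of $H_1((\overline P)^*,\Z_2)\to H_1(\widehat S,\Z_2)$ is generated by the boundary curves, and these are null-homologous in $S$. A relation in $\widehat S$ would thus be a relation in $S$.

We claim that the complement of these curves in $\widehat S$ is connected. It is the preimage of the complement of a forest in a sphere, which is connected. If the claim fails, it therefore has exactly two components $\Omega_1,\Omega_2$, which are interchanged by the covering involution. Consider the lifted edges that have $\Omega_1$ on one side and $\Omega_2$ on the other. There is at least one, because $\widehat S$ is not disconnected by finitely many points. Their union is the boundary of $\Omega_1$ modulo $2$. It is invariant under the involution, so it is a union of curves $\widehat\gamma_e$. This contradicts independence and proves the claim.

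For each $e\in\cE_P$ there is thus a closed curve $\beta_e$ in $\widehat S$ which crosses $\widehat\gamma_e$ exactly once and avoids the other $\widehat\gamma_{e'}$, $e'\in\cE_P$. Let $\psi_e(x)$ be the algebraic intersection number of $(\pi_P)_*x$ with $\beta_e$, suitably oriented. This is the required homomorphism.
\end{proof}

\section{A selection algorithm and the length estimates}\label{sec:select}

\noindent\textbf{Algorithm:} Go through the edges $e$ of $\cT$ in order of non-decreasing cost. Keep $e$ if $\gamma_e$ is independent in $H_1(S,\Z_2)$ of the curves kept so far, and discard it otherwise.

\medskip
For large $t$ we have $K_t=\Sigma$ and $c(t)=1$, so that $r(t)=2g$ by Lemma \ref{lem:rank}. The algorithm therefore keeps exactly $2g$ edges $e_1,\dots,e_{2g}$. Let $\alpha_k$ be a shortest closed curve in the free homotopy class of $\gamma_{e_k}$. By Lemma \ref{lem:integral}, the closed geodesics $\alpha_1,\dots,\alpha_{2g}$ form a basis of $H_1(S,\Z)$. Setting $t_k=\frac12\tau(e_k)-\eps$, we have $t_1\leq\dots\leq t_{2g}$ and, by \eqref{eq:gamma} and the selection rule,
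\begin{equation}\label{eq:tk}
\ell(\alpha_k)\leq4(t_k+\eps),\qquad r(t)=\#\{k:t_k\leq t\}.
\end{equation}
We first estimate the first half of this basis.

\begin{thm}\label{thm:riem}
Let $S$ be a hyperelliptic Riemann surface of genus $g\geq2$, endowed with any smooth Riemannian metric in its conformal class. Then there is a partial basis of closed geodesics $\alpha_1,\dots,\alpha_g$, each homotopic to a simple curve, with
\[
\sum_{k=1}^g\ell(\alpha_k)^2+\max_{1\leq k\leq g}\ell(\alpha_k)^2\leq4\area(S).
\]
\end{thm}

\begin{proof}
Assume first that the metric is $\phi$-invariant, and let $t\in(3\eps,t_g)$ be regular. Then $r(t)<g$, and Lemmas \ref{lem:level} and \ref{lem:rank} give
\[
L(t)\geq4(t-3\eps)\big(g+1-r(t)\big)=4(t-3\eps)\big(\#\{k\leq g:t<t_k\}+1\big).
\]
We integrate and use \eqref{eq:coarea}. With $x_+=\max\{x,0\}$ this yields
\[
2\sum_{k=1}^g(t_k-3\eps)_+^2+2(t_g-3\eps)_+^2\leq(1+\eps)\area(\Sigma)=\frac{1+\eps}{2}\area(S).
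\]
By \eqref{eq:tk} we have $\ell(\alpha_k)-16\eps\leq4(t_k-3\eps)$, and hence
\[
\sum_{k=1}^g(\ell(\alpha_k)-16\eps)_+^2+\max_{1\leq k\leq g}(\ell(\alpha_k)-16\eps)_+^2\leq4(1+\eps)\area(S).
\]
The curves $\alpha_1,\dots,\alpha_g$ depend on $\eps$, but their lengths stay bounded as $\eps\to0$. Only finitely many free homotopy classes contain curves below a given length. So the same $g$-tuple of classes occurs along a sequence $\eps\to0$, and this tuple satisfies the stated inequality.

For the general case we average the metric, as in \cite{ks}. Write it as $\rho^2$ times the hyperbolic metric and put $\bar\rho^2=\frac12(\rho^2+(\rho\circ\phi)^2)$. The metric given by $\bar\rho$ is invariant and has the same area. Let $\alpha_1,\dots,\alpha_g$ be the curves obtained for it. Since $\bar\rho\geq\frac12(\rho+\rho\circ\phi)$, one of $\alpha_k$ and $\phi(\alpha_k)$ has $\rho$-length at most the $\bar\rho$-length of $\alpha_k$. We choose this one and shorten it to a geodesic. As $\phi$ acts on $H_1(S,\Z)$ by $-1$, the chosen curves still form a partial basis.
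\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
For the hyperbolic metric we have $\area(S)=4\pi(g-1)$, and the geodesics of Theorem \ref{thm:riem} are simple. Number them by increasing length. The left-hand side in Theorem \ref{thm:riem} is then at least $(g+2-k)\ell(\alpha_k)^2$, which gives \eqref{eq:main}. If $k\leq\lceil\lambda g\rceil$, then $g+2-k>(1-\lambda)g$, which gives the corollary.
\end{proof}

\noindent\textbf{Note:} To compare \eqref{eq:main} with Theorem \ref{thm:bmm}, let $k\leq\lceil\frac{2g+2}3\rceil$ and $u=\frac{g-1}{g+2-k}\geq\frac13$. Then $0<2g+5-3k\leq(g-1)\frac{3-u}{u}$. Hence $u<3$, and the bound of Theorem \ref{thm:bmm} is at least $4\log\frac{10u+6}{3-u}$. The function $\log\frac{10u+6}{3-u}-u$ increases on $(0,3)$ and exceeds $\frac\pi4$ at $u=\frac13$. So that bound is greater than $4(u+\frac\pi4)\geq4\sqrt{\pi u}$, and $4\sqrt{\pi u}$ is the bound in \eqref{eq:main}.

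\medskip
For the whole basis we use the curvature. Let $R$ be a compact connected domain with smooth boundary in a closed orientable Riemannian surface, and suppose that the curvature equals $-1$ on $R$. The isoperimetric inequality \cite[Theorem 1]{to} states that
\[
\area(R)^2+4\pi\chi(R)\area(R)\leq\ell(\partial R)^2.
\]
If $\area(R)>\ell(\partial R)$, we divide this by $\area(R)$. In either case we find
\begin{equation}\label{eq:iso}
\area(R)\leq\ell(\partial R)+4\pi\max\{0,-\chi(R)\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We run the algorithm for the hyperbolic metric with $\eps=\frac1{100}$, and put $\kappa=14/s$. Let $t\geq1$ be regular. Call a boundary curve of $K_t$ \textit{essential} if it has Weierstrass points on both sides. Every essential curve has length at least $s$. For an odd curve this follows from Lemma \ref{lem:level}. An even one lifts to a simple closed curve of the same length whose image under $h$ is non-zero, so the lift is non-separating.

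Let $R$ be a component of $\{f\geq t\}$. Form $R'$ by adding to $R$ all complementary disks that do not meet $W$. Then $R'$ avoids $W$, and after smoothing the metric near $W$ we may apply \eqref{eq:iso} to it. If $R'$ has $b$ boundary curves, then $\chi(R')=2-b$. If $b\geq2$, all these curves are essential, so that $b\leq\ell(\partial R')/s$. In all cases
\[
\area(R)\leq\area(R')\leq\left(1+\frac{4\pi}s\right)\ell(\partial R).
\]
Put $B(t)=\int_t^\infty L(u)\,du$. Summing over $R$ and using \eqref{eq:coarea} and $1.01(1+4\pi)<14$, we get $B(t)\leq\kappa L(t)=-\kappa B'(t)$ for almost all $t\geq1$. Moreover, $B(1)\leq1.01\cdot2\pi(g-1)<7(g-1)$. As $B$ is absolutely continuous,
\[
B(t)\leq7(g-1)\,e^{-(t-1)/\kappa}\qquad(t\geq1).
\]

Now let $1\leq k\leq2g$ and let $t\in[1,t_k)$ be regular. By Lemma \ref{lem:rank}, $c(t)\geq2g+2-k\geq2$. Each of these $c(t)$ components contains some but not all Weierstrass points, and so has an essential boundary curve. Thus $L(t)\geq s(2g+2-k)$. If $t_k\geq1+\kappa$, it follows that
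\[
14(2g+2-k)\leq B(t_k-\kappa)\leq7(g-1)\,e^{-(t_k-\kappa-1)/\kappa}.
\]
With $x=\frac{g-1}{2(2g+2-k)}$ we therefore have $t_k\leq1+\kappa+\kappa\log\max\{1,x\}$, whether or not $t_k\geq 1+\kappa$. Since $\kappa\geq14$, we also have $1+\eps+\kappa\leq\kappa\log3$. Now \eqref{eq:tk} gives
\[
\ell(\alpha_k)\leq4\kappa\log\big(3\max\{1,x\}\big)\leq\frac{56}s\log(4x+3).\qedhere
\]
\end{proof}

\section{Hyperelliptic surfaces with few short loops}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}. The examples are symmetric chains of Buser's hairy tori \cite[Chapter 5]{bu}. For general surfaces, the use of one hairy torus for $k=g$ and of pinching for $k=g+1$ is pointed out in \cite{bps}.

Let $\eta>0$ and define $q>0$ by $\sinh^2q=\cosh(\eta/4)$, so that $2q>2\arcsinh1>\sqrt3$. There is a right-angled hyperbolic pentagon with two adjacent sides of length $q$, whose side opposite their common vertex has length $\eta/4$. Four copies, pasted along the two remaining sides, form a right-angled square $Q$ of side length $2q$ with a central hole bounded by a geodesic of length $\eta$.

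For $n\leq n'$ we arrange copies of $Q$ in an $n\times n'$ grid and identify opposite sides of the grid. This gives a hyperbolic torus $T(n,n')$ with $nn'$ holes. A path that crosses a row or column of squares has length at least $2q$. Indeed, its parts before and after the middle line fold, by reflections, onto paths in the pentagon between two sides whose common perpendicular has length $q$. A loop that is non-contractible in the torus with its holes filled in crosses at least $n$ rows or $n$ columns. Consequently:
\begin{itemize}
\item[($**$)] Every loop in $T(n,n')$ of length at most $\sqrt3\,n$ is homologous to an integral combination of boundary curves.
\end{itemize}

The half-turn about the centre of a square is an isometric involution of $T(n,n')$. On $T(1,1)$ it preserves the hole and has three fixed points. On $T(n,n+1)$ it preserves exactly two holes and has two fixed points. We also use the pair of pants $Y$ with all boundary lengths $\eta$. It has a half-turn which preserves one boundary curve, interchanges the other two, and has one fixed point.

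If such an involution $\iota$ interchanges two boundary curves $C$ and $\iota(C)$, we may \textit{close up} the pair by identifying $x\in C$ with $\iota(\bar x)$, where $x\mapsto\bar x$ is a reflection of the circle $C$. The result is orientable, its genus is larger by one, and $\iota$ descends to it with two additional fixed points. We define the following blocks.
\begin{itemize}
\item[--] $X_0$ is $Y$ with its interchanged pair closed up, and $X_1=T(1,1)$. Both have genus $1$, one boundary curve and three fixed points.
\item[--] $M_0$ consists of two copies of $Y$, pasted equivariantly along their interchanged pairs. It has genus $1$, two boundary curves and two fixed points.
\item[--] $M_n$, $n\geq1$, is $T(n,n+1)$ with all interchanged pairs closed up. It has genus $\frac12n(n+1)$, two boundary curves and $n(n+1)$ fixed points.
\end{itemize}
On each boundary curve of a block the involution is the rotation by $\eta/2$. So if we paste blocks of type $M$ in a row and attach a block of type $X$ at each end, the involutions fit together. The resulting \textit{chain} $S$ is a closed hyperbolic surface whose genus $g$ is the sum of the genera of the blocks. Its involution has $2g+2$ fixed points, so $S$ is hyperelliptic.

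\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The geodesics of length $\eta$ from the construction cut a chain $S$ into pairs of pants and a certain number $m$ of tori with holes. Their classes span a subgroup $V\subset H_1(S,\Z)$ of rank $g-m$. Given $L>0$, we take $\eta$ so small that, by the collar lemma \cite[Chapter 4]{bu}, no closed geodesic of length at most $L$ crosses any of them. Every such geodesic then lies in one piece. Suppose in addition that $L\leq\sqrt3\,n$ for all pieces $T(n,n')$. Then by ($**$) all loops of length at most $L$ have their class in $V$, and at most $g-m$ of them are independent.

For part 2) we take two copies of $X_0$ and $g-2$ copies of $M_0$, so that $m=0$.

For part 1) put $L=\sqrt{(g-1)/(g+1-k)}$. If $k\leq2$, then $L\leq1$. We take two copies of $X_1$ and $g-2$ copies of $M_1$, so that $m=g$ and $V=0$. If $k\geq3$, put $m=g+1-k\leq g-2$, and let $n\geq1$ be the largest integer with $\frac12mn(n+1)\leq g-2$. We take two copies of $X_0$, $m$ copies of $M_n$, and as many copies of $M_0$ as are needed to reach genus $g$. By the choice of $n$,
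\[
3mn^2\geq\tfrac12m(n+1)(n+2)\geq g-1.
\]
Hence $L\leq\sqrt3\,n$, and at most $g-m=k-1$ loops of length at most $L$ are independent.
\end{proof}

\section{Short vectors in the Jacobian}\label{sec:jac}

We use the normalization of \cite{bs,bmm}. The space of real harmonic $1$-forms on $S$ carries the Euclidean norm given by the energy,
\[
\|\theta\|^2=E(\theta)=\int_S\theta\wedge\star\theta,
\]
and $J(S)$ is its quotient by the lattice $H^1(S,\Z)$ of forms with integral periods. A closed curve $\alpha$ determines a lattice vector $v(\alpha)$ by the condition that $\int_\alpha\theta=\int_S\theta\wedge v(\alpha)$ for all harmonic $\theta$. By Poincar\'e duality this defines an isomorphism from $H_1(S,\Z)$ to the lattice.

In \cite{bs,bmm} the norm of $v(\alpha)$ is estimated with a hyperbolic collar around $\alpha$. We instead apply Theorem \ref{thm:riem} to the classical Bergman metric, which $S$ inherits from its embedding in $J(S)$.

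\begin{proof}[Proof of Theorem \ref{thm:jac}]
The operator $\star$ is an isometry of the space of harmonic forms with $\star^2=-1$. So there is an orthonormal basis $\theta_1,\dots,\theta_{2g}$ with $\theta_{g+j}=\star\theta_j$ for $j\leq g$. Put
\[
\mu=\sum_{j=1}^{2g}\theta_j^2=\sum_{j=1}^g|\theta_j+i\star\theta_j|^2.
\]
The forms $\theta_j+i\star\theta_j$ are a basis of the holomorphic $1$-forms and therefore have no common zero. Hence $\mu$ is a smooth conformal Riemannian metric. Its area is $\sum_{j=1}^g\int_S\theta_j\wedge\star\theta_j=g$.

For a closed curve $\alpha$, the periods $\int_\alpha\theta_j$ are the coordinates of $-\star v(\alpha)$ in our basis. By the triangle inequality for integrals with values in $\R^{2g}$,
\[
\|v(\alpha)\|=\left|\int_\alpha(\theta_1,\dots,\theta_{2g})\right|\leq\ell_\mu(\alpha).
\]
Let $\alpha_1,\dots,\alpha_g$ be the partial basis that Theorem \ref{thm:riem} provides for $\mu$, and number the vectors $v_k=v(\alpha_k)$ by increasing norm. They extend to a lattice basis, and
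\[
\sum_{k=1}^g\|v_k\|^2+\|v_g\|^2\leq4g.
\]
The left-hand side is at least $(g+2-k)\|v_k\|^2$ for each $k$, and all assertions follow.
\end{proof}

\begin{thebibliography}{BDMM}

\bibitem[Ba]{ba} Bavard, C.: \textit{La systole des surfaces hyperelliptiques}, pr\'epublication de l'ENS Lyon {\bf 71} (1992).

\bibitem[BDMM]{bdmm} Buser, P., Dey, A., Makover, E. and Muetzel, B.: \textit{Short homology bases of translation surfaces with one or two cone points}, arXiv:2612.14049 (2026).

\bibitem[BMM1]{bmm} Buser, P., Makover, E. and Muetzel, B.: \textit{Short homology bases for hyperelliptic hyperbolic surfaces}, Israel J. Math.; arXiv:2206.07213 (2022).

\bibitem[BMM2]{bmm2} Buser, P., Makover, E. and Muetzel, B.: \textit{Translation surfaces with large systoles}, J. Topol. Anal. {\bf 18}(5) (2026), 1489--1504.

\bibitem[BPS]{bps} Balacheff, F., Parlier, H. and Sabourau, S.: \textit{Short loop decompositions of surfaces and the geometry of Jacobians}, Geom. Funct. Anal. {\bf 22}(1) (2012), 37--73.

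\bibitem[BS]{bs} Buser, P. and Sarnak, P.: \textit{On the period matrix of a Riemann surface of large genus}, Invent. Math. {\bf 117}(1) (1994), 27--56.

\bibitem[Bu]{bu} Buser, P.: \textit{Geometry and Spectra of Compact Riemann Surfaces}, Progress in Mathematics 106, Birkh\"auser, Boston (1992).

\bibitem[GoW]{gw} Goemans, M.X. and Williamson, D.P.: \textit{A general approximation technique for constrained forest problems}, SIAM J. Comput. {\bf 24}(2) (1995), 296--317.

\bibitem[Gr]{gr} Gromov, M.: \textit{Filling Riemannian manifolds}, J. Differential Geom. {\bf 18} (1983), 1--147.

\bibitem[GrW]{grw} Greene, R.E. and Wu, H.: \textit{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 47--84.

\bibitem[KS]{ks} Katz, M.G. and Sabourau, S.: \textit{Hyperelliptic surfaces are Loewner}, Proc. Amer. Math. Soc. {\bf 134}(4) (2006), 1189--1195.

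\bibitem[La]{la} Lazarsfeld, R.: \textit{Lengths of periods and Seshadri constants of abelian varieties}, Math. Res. Lett. {\bf 3} (1996), 439--447.

\bibitem[Mu]{mu} Muetzel, B.: \textit{On the second successive minimum of the Jacobian of a Riemann surface}, Geom. Dedicata {\bf 161}(1) (2012), 85--107.

\bibitem[To]{to} Topping, P.: \textit{The isoperimetric inequality on a surface}, Manuscripta Math. {\bf 100} (1999), 23--33.

\end{thebibliography}
\end{document}
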